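\documentclass[aps,eqsecnum,preprint,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{\bf Exact sum rules for spin effects in rare $B \to X_s \tau^+\tau^-$ and $B \to K^{(*)}\tau^+\tau^-$ decays, in the Standard Model and with a single Universal Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive two sum rules for the spin correlations of the $\tau$ pair in $b\to s\tau^+\tau^-$ transitions. The first gives the tensor polarization of the pair in terms of the rate with light leptons. The second relates another combination of correlations to the rate with neutrinos, through a ratio of two Wilson coefficients. Both hold at lowest order in the electroweak couplings and exactly in QCD, for every hadronic final state and every momentum transfer. Form factors, the magnetic penguin and charm loops, resonances included, cancel identically, with no Large Energy or heavy quark expansion. We prove that these are the only linear relations of this kind that make no reference to the hadronic directions, and that the second requires both spins. We also obtain exact relations for the $\tau^-$ polarization asymmetries in $B\to K\tau^+\tau^-$ and for the $K^*$ helicity fractions. Finally, we express the sum rules through the visible $\tau$ decay products and apply them to the Appelquist-Cheng-Dobrescu model.
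\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rare $b\to s\ell^+\ell^-$ decays test the Standard Model (SM) at loop level, and are sensitive to heavy states such as the Kaluza-Klein excitations of the Appelquist-Cheng-Dobrescu (ACD) model \cite{acd}. Two kinds of hadronic input limit these tests: the local form factors, and the nonlocal matrix elements of four-quark operators, mainly charm loops. In the $\tau$ modes the lepton spins can be measured, which gives access to single \cite{hewett} and double \cite{bensalem,double} polarization asymmetries. It is natural to ask whether this information can remove the hadronic input.

Colangelo, De Fazio, Ferrandes and Pham \cite{cdfp} found that the form factors cancel from the $\tau^-$ polarization asymmetries of $B\to K^{(*)}\tau^+\tau^-$ in the Large Energy limit. Their result has two restrictions. The four-quark operators are omitted. Moreover, the limit refers to small momentum transfer $q^2$, whereas a $\tau$ pair requires $q^2\geq 12.6$ GeV$^2$, where the kaon energy is below $1.5$ GeV.

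Later studies treat the physical region, but retain hadronic input. Kamenik, Monteil, Semkiv and Vale Silva \cite{kamenik} combined lattice form factors with the low recoil expansion \cite{gp}. They assign charm uncertainties between $0.02$ and $0.09$ to the diagonal spin correlations. They also showed that the Wilson coefficients cancel in the ratio of the longitudinal and transverse asymmetries of $B\to K\tau^+\tau^-$, leaving a ratio of form factors. Balt\`a {\it et al.} \cite{balta} recently predicted the $\tau$ rates from computed form factors and a dispersive model of the charm loop fitted to muon data; the $\psi(2S)$ raises these rates by an order of magnitude. In the ratio of the $B\to K\nu\bar\nu$ and $B\to K\ell^+\ell^-$ rates the main form factor cancels, but the charm loop and the tensor form factor remain \cite{bartsch}.

Here we show that all hadronic input can be eliminated at once. Let $C_\parallel$ and $C_\perp$ be the correlations of the two $\tau$ spins along and across their line of flight, and $\beta$ the $\tau$ velocity in the rest frame of the pair. For any hadronic final state $h$ we prove that
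\bea
\Big(C_\parallel-\frac{C_\perp}{2}\Big)\,\frac{d\Gamma(B\to h\,\tau^+\tau^-)}{dq^2}&=&\beta^3\,\frac{d\Gamma(B\to h\,\ell^+\ell^-)}{dq^2}\,, \label{sr1}\\
\frac{(2-\beta^2)C_\parallel-C_\perp-\beta^2}{2(1-\beta^2)}\;\frac{d\Gamma(B\to h\,\tau^+\tau^-)}{dq^2}&=&\frac{\kappa}{6}\,\beta^3\,\frac{d\Gamma(B\to h\,\nu\bar\nu)}{dq^2}\,. \label{sr2}
\eea
The lepton $\ell$ is massless, and $\kappa\simeq0.41$ in SM is a short distance constant. The relations hold at lowest order in $\alpha$ and $G_F$, and involve no approximation in the strong interaction. This is what we mean by ``exact''.

Several ideas we use have precedents. Transverse $\tau$ spin correlations separate the vector and axial couplings of the $Z$ \cite{lep}. Angular weights give universality tests free of form factors in charged current decays \cite{cc}. In $B\to K^{(*)}\ell^+\ell^-$ the coefficients of $\cos 2\theta_\ell$ depend on the lepton mass only through a power of $\beta$ \cite{bhp,mmrv}, so that in these two channels a test analogous to (\ref{sr1}) is already available. For a transverse $K^*$, the lepton mass terms of the angular distribution also distinguish vector from axial amplitudes \cite{mmrv}. What is new, to our knowledge, is the validity of (\ref{sr1}) for arbitrary and inclusive final states and, above all, eq.(\ref{sr2}), which retains a short distance coefficient while removing both kinds of hadronic input.

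Section \ref{sec:ham} fixes the amplitudes and the observables. In Section \ref{sec:incl} we prove the sum rules and their uniqueness. Sections \ref{sec:K} and \ref{sec:Kstar} give further exact relations for the $K$ and $K^*$ modes. Section \ref{sec:vis} deals with the measurement and with the corrections, Section \ref{sec:acd} with the ACD model, and Section \ref{sec:concl} contains the conclusions.

\section{Effective Hamiltonian and spin observables}\label{sec:ham}

In SM and in the ACD model the effective Hamiltonian is $H_W=(4G_F/\sqrt2)V_{tb}V_{ts}^*\sum_i c_iO_i$, up to four-quark terms proportional to $V_{ub}V_{us}^*$ \cite{bsw,bpsw}. The only operators containing leptons are
\bea
O_9&=&\frac{\alpha}{4\pi}(\bar s_L\gamma^\mu b_L)\,\bar\ell\gamma_\mu\ell\,,\qquad
O_{10}=\frac{\alpha}{4\pi}(\bar s_L\gamma^\mu b_L)\,\bar\ell\gamma_\mu\gamma_5\ell\,,\nn\\
O_L&=&\frac{\alpha}{4\pi}(\bar s_L\gamma^\mu b_L)\,\bar\nu\gamma_\mu(1-\gamma_5)\nu\,.
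\eea
Their coefficients do not depend on the lepton flavour. In terms of the usual loop functions, $c_{10}=-Y/\sin^2\theta_W$ and $c_L=-X/\sin^2\theta_W$. We define
\be
\kappa=\left|\frac{c_{10}}{c_L}\right|^2=\frac{Y^2}{X^2}\,. \label{kappa}
\ee

At lowest order in $\alpha$, all the other operators create the charged lepton pair through one photon, which couples to the vector current. The complete amplitude is therefore
\be
{\cal M}=\frac{G_F\alpha}{\sqrt2\,\pi}V_{tb}V_{ts}^*\left[V_\mu\,\bar u\gamma^\mu v+A_\mu\,\bar u\gamma^\mu\gamma_5v\right], \label{ampl}
\ee
with
\be
V^\mu=c_9J^\mu+N^\mu\,,\qquad A^\mu=c_{10}J^\mu\,,\qquad J^\mu=\langle h|\bar s_L\gamma^\mu b_L|B\rangle\,. \label{VA}
\ee
The vector $N^\mu$ contains the magnetic penguin and the time ordered product of the electromagnetic current with all the hadronic operators. It includes the $c\bar c$ resonances, open charm rescattering and weak annihilation. We treat $J^\mu$ and $N^\mu$ as arbitrary complex functions of the hadronic momenta and spins, and only use their independence of the lepton variables. For each neutrino flavour eq.(\ref{ampl}) holds with $V^\mu=-A^\mu=c_LJ^\mu$.

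We work in the rest frame of the pair, denote by $\vec n$ the direction of the $\tau^-$, and set
\be
r=\frac{2m_\tau}{\sqrt{q^2}}\,,\qquad \beta=\sqrt{1-r^2}\,.
\ee
From now on $\Gamma$ stands for $d\Gamma/dq^2$. The rates $\Gamma_\tau$, $\Gamma_\ell$ and $\Gamma_\nu$ refer to the $\tau$ pair, to one massless charged lepton flavour, and to the sum of the three neutrino flavours. They are integrated over $\vec n$, with the same selection of hadronic states.

Let $\vec\sigma_1$ and $\vec\sigma_2$ be the Pauli spin operators of $\tau^-$ and $\tau^+$ in their rest frames, reached by boosts along $\vec n$. The same axes are used for both leptons. With brackets denoting the average over events at fixed $q^2$, we define
\be
\cA_L=\langle\sigma_{1n}\rangle\,,\qquad
C_\parallel=\langle\sigma_{1n}\sigma_{2n}\rangle\,,\qquad
C_\perp=\langle\vec\sigma_1\cdot\vec\sigma_2-\sigma_{1n}\sigma_{2n}\rangle\,,
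\ee
where $\sigma_{in}=\vec\sigma_i\cdot\vec n$. The combinations in (\ref{sr1}) and (\ref{sr2}) are
\be
\cT=C_\parallel-\frac12C_\perp\,,\qquad
\cU=\frac{(1+r^2)C_\parallel-C_\perp-\beta^2}{2r^2}\,. \label{TU}
\ee
The first is the tensor polarization $\langle3S_n^2-\vec S^{\,2}\rangle$, with $\vec S$ the total spin of the pair.

\section{Sum rules in $B\to X_s\tau^+\tau^-$}\label{sec:incl}

In this Section $h$ runs over any set of hadronic states, from a single helicity state to the inclusive sum $X_s$. The decaying hadron may also be a baryon.

We first find the spin state of the pair. Let $E$ be the lepton energy, $\chi=\beta E/(E+m_\tau)$ and $\sigma_n=\vec\sigma\cdot\vec n$. In the Dirac representation
\be
u=\sqrt{E+m_\tau}\begin{pmatrix}\xi\\ \chi\sigma_n\xi\end{pmatrix},\qquad
v=\sqrt{E+m_\tau}\begin{pmatrix}-\chi\sigma_n\eta\\ \eta\end{pmatrix}.
\ee
Using $(E+m_\tau)(1+\chi^2)=2E$, $(E+m_\tau)(1-\chi^2)=2m_\tau$ and $\sigma_n\vec\sigma\sigma_n=2\vec n\sigma_n-\vec\sigma$, we obtain
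\bea
\bar u\gamma^0v=0\,,&\qquad&\bar u\vec\gamma v=2E\,\xi^\dagger(\vec\sigma_\perp+r\,\vec n\sigma_n)\eta\,,\nn\\
\bar u\gamma^0\gamma_5v=2Er\,\xi^\dagger\eta\,,&\qquad&\bar u\vec\gamma\gamma_5v=E\beta\,\xi^\dagger[\sigma_n,\vec\sigma]\eta\,,
\eea
where $\perp$ denotes the part orthogonal to $\vec n$. The bracket in (\ref{ampl}) thus equals $\sqrt{q^2}\,\xi^\dagger M\eta$, with
\be
M=rA^0-\vec\sigma\cdot\vec t\,,\qquad
\vec t=\vec V_\perp+r(\vec V\cdot\vec n)\,\vec n+i\beta\,\vec n\times\vec A\,. \label{state}
\ee

The matrix $M$ is the spin wave function of the pair, with norm squared $\frac12{\rm Tr}\,M^\dagger M$. The spin operators act on it as $\vec\sigma_1M=\vec\sigma M$ and $\vec\sigma_2M=-M\vec\sigma$. Hence the unit matrix is the singlet state. The matrices $\vec\sigma\cdot\vec e$ form the triplet, on which $S_n$ acts as $\vec e\to i\vec n\times\vec e$. Let $\vec e_\pm$ be unit vectors with $i\vec n\times\vec e_\pm=\pm\vec e_\pm$. Up to a sign, the amplitudes of the triplet states $S_n=\pm1,0$ and of the singlet are
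\be
M_{\pm1}=\vec e_\pm^{\,*}\cdot(\vec V\pm\beta\vec A)\,,\qquad M_0=r\,\vec n\cdot\vec V\,,\qquad M_S=rA^0\,. \label{hel}
\ee
The two states with $S_n=0$ are fed by different currents: the triplet only by $V^\mu$, the singlet only by $A^\mu$. This is the origin of the sum rules.

The phase space of the pair is proportional to $\beta\,d\Omega_{\vec n}$, so the rate into the state $j$ is
\be
\Gamma_j=\frac32\,\beta\sum_h\int\frac{d\Omega_{\vec n}}{4\pi}\,|M_j|^2\,. \label{rate}
\ee
The symbol $\sum_h$ includes the hadronic phase space at fixed $q^2$ and a positive factor which does not depend on the lepton mass. We introduce
\be
\Gamma_V=\sum_h|\vec V|^2\,,\qquad\Gamma_A=\sum_h|\vec A|^2\,,\qquad\Gamma_I=\sum_h{\rm Re}\,(\vec V\cdot\vec A^*)\,.
\ee
The projectors on $\vec e_+$, $\vec e_-$ and $\vec n$ each average over $\vec n$ to one third of the unit matrix. Since $V^\mu$ and $A^\mu$ do not depend on $\vec n$, it follows that
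\be
\Gamma_{\pm1}=\frac\beta2\left(\Gamma_V+\beta^2\Gamma_A\pm2\beta\Gamma_I\right),\qquad
\Gamma_0=\frac{\beta r^2}{2}\Gamma_V\,,\qquad
\Gamma_S=\frac{3\beta r^2}{2}\sum_h|A^0|^2\,. \label{partial}
\ee
Their sum is
\be
\Gamma_\tau=\beta\Big(1+\frac{r^2}{2}\Big)\Gamma_V+\beta^3\Gamma_A+\Gamma_S\,. \label{total}
\ee
Setting $r=0$ gives the rate with massless charged leptons. For neutrinos, the same formula gives $2|c_L|^2\sum_h|\vec J|^2$ per flavour. Therefore
\be
\Gamma_\ell=\Gamma_V+\Gamma_A\,,\qquad \Gamma_A=\frac\kappa6\,\Gamma_\nu\,. \label{light}
\ee

On the states $(+1,-1,0,S)$, the operators defining $C_\parallel$ and $C_\perp$ have eigenvalues $(1,1,-1,-1)$ and $(0,0,2,-2)$. Those defining $\cT$ and $\cU$ then have eigenvalues $(1,1,-2,0)$ and $(1,1,-2/r^2,0)$. From (\ref{partial}) we get
\bea
\cT\,\Gamma_\tau&=&\Gamma_{+1}+\Gamma_{-1}-2\Gamma_0=\beta^3(\Gamma_V+\Gamma_A)\,,\nn\\
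\cU\,\Gamma_\tau&=&\Gamma_{+1}+\Gamma_{-1}-\frac{2}{r^2}\Gamma_0=\beta^3\Gamma_A\,. \label{proof}
\eea
Together with (\ref{light}), this proves eqs.(\ref{sr1}) and (\ref{sr2}).

The relations are linear in the rates, so they can be integrated over any bin with any weight $g(q^2)$:
\be
\frac{\int dq^2\,g\,\cT\,\Gamma_\tau}{\int dq^2\,g\,\beta^3\,\Gamma_\ell}=1\,,\qquad
\frac{6\int dq^2\,g\,\cU\,\Gamma_\tau}{\int dq^2\,g\,\beta^3\,\Gamma_\nu}=\kappa\,. \label{bins}
\ee
The bin may contain resonances, and any cut on the hadronic mass is allowed. In the inclusive mode there are neither $1/m_b$ corrections nor duality violations.

Two more consequences follow from (\ref{partial}). First, the singlet rate
\be
\Gamma_S=\frac14(1-C_\parallel-C_\perp)\,\Gamma_\tau \label{singlet}
\ee
is measurable and independent of $N^\mu$. Second, $\cA_L\Gamma_\tau=\Gamma_{+1}-\Gamma_{-1}=2\beta^2\Gamma_I$, because the interference $M_S^*M_0$ is odd in $\vec n$ and integrates to zero. The Schwarz inequality $\Gamma_I^2\leq\Gamma_V\Gamma_A$ then gives
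\be
0\leq\cU\leq\cT\,,\qquad \beta\,|\cA_L|\leq2\sqrt{\cU(\cT-\cU)}\leq\cT\,. \label{ineq}
\ee
Eqs.(\ref{proof}) and (\ref{ineq}) use only the form (\ref{ampl}). They remain true with right-handed quark currents or without lepton universality, so a violation of (\ref{ineq}) would require scalar or tensor lepton couplings.

We now prove uniqueness. Consider any rotationally invariant Hermitian operator built from $\vec\sigma_1$, $\vec\sigma_2$ and $\vec n$, with coefficients depending on $q^2$. It commutes with $S_n$. It therefore has four diagonal elements $w_j$, and an off-diagonal one connecting $0$ and $S$ whose contribution integrates to zero. The weighted rate is $\sum_jw_j\Gamma_j$. Suppose that this is a linear combination of $\Gamma_\ell$ and $\Gamma_\nu$ for all $J^\mu$ and $N^\mu$. Both $\Gamma_S$ and $\Gamma_I$ can be varied at fixed $\Gamma_V$ and $\Gamma_A$, which forces $w_S=0$ and $w_{+1}=w_{-1}$. The remaining space has dimension two and is spanned by $\cT$ and $\cU$. Within it, only the multiples of $\cU$ are independent of $N^\mu$.

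A reference mode is also unavoidable. For arbitrary $N^\mu$, the $\tau$ amplitude is specified by a free vector $V^\mu$ and by the product $c_{10}J^\mu$. A function of the $\tau$ data alone which is independent of $J^\mu$ and $N^\mu$ cannot depend on the value of $c_{10}\neq0$.

As a check, we use the free quark correlations of Ref.\cite{bensalem}, where $C_\parallel={\cal P}_{zz}$ and $C_\perp={\cal P}_{xx}+{\cal P}_{yy}$. With $\hat s=q^2/m_b^2$, define
\be
H_V=(1+2\hat s)|c_9^{\rm eff}|^2+12\,{\rm Re}(c_7c_9^{{\rm eff}*})+4\Big(1+\frac{2}{\hat s}\Big)|c_7|^2\,,\qquad H_A=(1+2\hat s)|c_{10}|^2\,.
\ee
The expressions in Section 3 of that paper, where $\Gamma_\tau\propto\beta\Delta$, can be rearranged as
\bea
\Delta&=&(1+r^2/2)H_V+\beta^2H_A+\tfrac32r^2|c_{10}|^2\,,\nn\\
\Delta\,C_\parallel&=&(1-r^2/2)H_V+\beta^2H_A-\tfrac32r^2|c_{10}|^2\,,\\
\Delta\,C_\perp&=&r^2H_V-3r^2|c_{10}|^2\,.\nn
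\eea
They give $\Delta\,\cT=\beta^2(H_V+H_A)$ and $\Delta\,\cU=\beta^2H_A$, in agreement with (\ref{proof}).

\section{Exclusive $B\to K\tau^+\tau^-$ mode}\label{sec:K}

Let $\hat z$ be the kaon direction in the rest frame of the pair. Since both mesons are spinless, rotational invariance implies, for any $N^\mu$,
\be
\vec V=v\,\hat z\,,\qquad\vec A=a\,\hat z\,,\qquad A^0=\rho\,a\,,\qquad
\rho=\frac{(M_B^2-M_K^2)\,F_0(q^2)}{\lambda^{1/2}\,F_1(q^2)}\,.
\ee
Here $F_1$ and $F_0$ are the vector and scalar form factors, and $\lambda=\lambda(M_B^2,M_K^2,q^2)$ is the triangular function. The ratio $\rho$ is real by time reversal invariance of QCD. We normalize $v$ and $a$ so that $\Gamma_V=|v|^2$ and $\Gamma_A=|a|^2$.

As in \cite{cdfp}, we take the unit vectors $\vec e_L=\vec n$, $\vec e_N$ along $\hat z\times\vec n$, and $\vec e_T=\vec e_N\times\vec n$. With $\cos\theta=\hat z\cdot\vec n$, eq.(\ref{state}) becomes
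\be
\vec t=v\,(r\cos\theta\,\vec e_L-\sin\theta\,\vec e_T)-i\beta a\sin\theta\,\vec e_N\,. \label{tK}
\ee
Taking traces of $M$ gives the angular distribution $W$, the polarizations and the correlation matrix:
\bea
W&=&r^2|A^0|^2+|\vec t\,|^2\,,\qquad W\vec P_{1,2}=i\,\vec t\times\vec t^{\,*}\mp2r\,{\rm Re}(A^{0*}\vec t\,)\,,\nn\\
WC_{ij}&=&(|\vec t\,|^2-r^2|A^0|^2)\,\delta_{ij}-2\,{\rm Re}(t_it_j^*)+2r\,\epsilon_{ijk}\,{\rm Im}(A^{0*}t_k)\,. \label{traces}
\eea
In particular,
\bea
W&=&(|v|^2+|a|^2)(r^2+\beta^2\sin^2\theta)+r^2(\rho^2-1)|a|^2\,,\nn\\
W\vec P_{1,2}&=&2\,{\rm Re}(va^*)\left[(\beta\sin^2\theta\mp r^2\rho\cos\theta)\,\vec e_L+r\sin\theta\,(\beta\cos\theta\pm\rho)\,\vec e_T\right]. \label{single}
\eea
Averaging as in (\ref{rate}), with $\sin^2\theta\to2/3$ and $\sin\theta\to\pi/4$, we find the $\tau^-$ asymmetries
\be
\cA_L\Gamma_\tau=2\beta^2\,{\rm Re}(va^*)\,,\qquad
\cA_T\Gamma_\tau=\frac{3\pi}{4}\beta r\rho\,{\rm Re}(va^*)\,. \label{ALT}
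\ee
The Large Energy formulae of \cite{cdfp} are the special case $\rho=1$, $v/a=(c_9+2c_7m_b/M_B)/c_{10}$. The first condition cannot hold over the whole $\tau$ range, since $\rho$ diverges at zero recoil.

Both conditions can be dropped. The ratio $\cA_T/\cA_L=3\pi r\rho/(8\beta)$ measures $\rho$, as noticed in \cite{kamenik}. Inserting $\Gamma_S=\frac32\beta r^2\rho^2\Gamma_A$ in (\ref{total}) and using (\ref{light}), we obtain, wherever $\cA_L\neq0$,
\be
\Gamma_\tau-\beta\Big(1+\frac{r^2}{2}\Big)\Gamma_\ell=\frac{\kappa\beta}{4}\left[\Big(\frac{8\beta}{3\pi}\,\frac{\cA_T}{\cA_L}\Big)^2-r^2\right]\Gamma_\nu\,. \label{exactK}
\ee
This relation contains only the two asymmetries studied in \cite{cdfp}, three unpolarized rates and $\kappa$. It is exact at each $q^2$.

Eq.(\ref{exactK}) is nonlinear, so it cannot be integrated over a bin like (\ref{sr2}). No linear substitute exists with a single spin. Indeed, by (\ref{single}), every rate weighted with a function of $\theta$ and of at most one spin has the form
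\be
k_1(|v|^2+|a|^2)+k_2(\rho^2-1)|a|^2+(k_3+k_4\rho)\,{\rm Re}(va^*)\,,
\ee
with kinematical coefficients $k_i$. Adding a multiple of $\Gamma_\ell$ only changes $k_1$. Independence of $v$ requires $k_1=k_3=k_4=0$, and independence of $\rho$ then requires $k_2=0$. Both spins are therefore necessary in (\ref{sr2}).

With both spins, the kaon direction gives a simpler form of $\cU$. In (\ref{tK}) the component $t_N$ is purely axial, and (\ref{traces}) gives $W(1+C_{LL}+C_{TT}-C_{NN})=4|t_N|^2$. For the correlations integrated over $\theta$ this means
\be
\frac14\,(1+C_{LL}+C_{TT}-C_{NN})\,\Gamma_\tau=\frac\kappa6\,\beta^3\,\Gamma_\nu\,. \label{projK}
\ee
Here the charm loop drops out at each angle separately. The same is true of the singlet rate (\ref{singlet}), which isolates the $F_0$ term of the known decay distribution \cite{cdfp}:
\be
\frac14(1-C_\parallel-C_\perp)\,\Gamma_\tau=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{2^8\pi^5M_B^3}\,\frac{\beta\lambda^{1/2}m_\tau^2}{q^2}\,(M_B^2-M_K^2)^2\,|c_{10}F_0|^2\,. \label{singK}
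\ee
Eq.(\ref{singK}) needs one local form factor, but neither neutrino data nor a model of the resonances.

\section{Mode $B\to K^*\tau^+\tau^-$ and $K^*$ helicity fractions}\label{sec:Kstar}

The $K^*$ helicity is part of the label $h$. The sum rules thus hold separately for longitudinal $(L)$ and transverse $(T)$ mesons. Dividing the longitudinal sum rules by the complete ones, we find at each $q^2$
\be
f_L^{\,\ell}=\frac{\cT^{(L)}}{\cT}\,f_L^{\,\tau}\,,\qquad
f_L^{\,\nu}=\frac{\cU^{(L)}}{\cU}\,f_L^{\,\tau}\,, \label{fL}
\ee
where $f_L^{\,\tau}$, $f_L^{\,\ell}$ and $f_L^{\,\nu}$ are the longitudinal fractions in the three modes. These relations contain neither hadronic parameters nor Wilson coefficients. The second tests whether the axial $\tau$ current and the neutrino current couple to the same quark current.

For a transverse $K^*$ no spin measurement is needed. The component $A^0$ is invariant under rotations about the $K^*$ direction, so it cannot connect a spinless $B$ to a state of nonzero helicity. Hence $\Gamma_S^{(T)}=0$, and eqs.(\ref{total}) and (\ref{light}) give
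\be
\Gamma_\tau^{(T)}=\beta\Big(1+\frac{r^2}{2}\Big)\Gamma_\ell^{(T)}-\frac{\kappa}{4}\,\beta r^2\,\Gamma_\nu^{(T)}\,. \label{three}
\ee
The transverse $\tau$ rate is thus fixed by the light lepton and neutrino rates, resonances included. Conversely, the three rates determine $\kappa$.

For any other set of final states, $\Gamma_S\geq0$ must be added to the right-hand side. Eq.(\ref{three}) then becomes a lower bound on $\Gamma_\tau$ free of hadronic input, which applies in particular to $K$, to unpolarized $K^*$ and to $X_s$.

\section{Sum rules from the $\tau$ decay products}\label{sec:vis}

The correlations $C_\parallel$ and $C_\perp$ can be measured without reconstructing the $\tau$ directions. It is enough to know $q=p_B-p_h$, as in events with a fully reconstructed tagging $B$. The use of the dipion mass to access the transverse correlation was recently discussed for $B_s\to\tau^+\tau^-$ in \cite{ps}. The following construction applies to any pair of $\tau$ decay channels.

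Let $p_1$ and $p_2$ be the visible four-momenta from $\tau^-$ and $\tau^+$. In the narrow width approximation, averaging a function over one decay turns it into an operator on the spin of that $\tau$. A product of functions of the two decays becomes the product of the two operators. In the $\tau$ rest frames, rotational invariance gives
\be
p_1\to m_\tau(\epsilon_1,\ \zeta_1\vec\sigma_1)\,,\qquad p_2\to m_\tau(\epsilon_2,\ -\zeta_2\vec\sigma_2)\,,
\ee
where $\epsilon_i$ and $\zeta_i$ are constants of the channel. The known decay distributions \cite{tsai} yield $\epsilon=(1+m_\pi^2/m_\tau^2)/2$ and $\zeta=(1-m_\pi^2/m_\tau^2)/6$ for $\tau\to\pi\nu$. For $\tau\to\ell\nu\bar\nu$ with a massless $\ell$ they yield $\epsilon=7/20$ and $\zeta=-1/20$.

Define $x_i=2q\cdot p_i/q^2$. Boosting to the rest frame of the pair, we get
\bea
x_i&\to&\epsilon_i+\beta\zeta_i\sigma_{in}\,,\nn\\
\frac{4p_1\cdot p_2}{q^2}-x_1x_2&\to&(\beta\epsilon_1+\zeta_1\sigma_{1n})(\beta\epsilon_2+\zeta_2\sigma_{2n})+r^2\zeta_1\zeta_2\,\vec\sigma_{1\perp}\cdot\vec\sigma_{2\perp}\,.
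\eea
The first line implies $(x_i-r^2\epsilon_i)/\beta\to\beta\epsilon_i+\zeta_i\sigma_{in}$. Therefore, for $\zeta_1\zeta_2\neq0$,
\bea
C_\parallel&=&\frac{\langle(x_1-\epsilon_1)(x_2-\epsilon_2)\rangle}{\beta^2\zeta_1\zeta_2}\,,\nn\\
C_\perp&=&\frac{1}{r^2\zeta_1\zeta_2}\left\langle\frac{4p_1\cdot p_2}{q^2}-x_1x_2-\frac{(x_1-r^2\epsilon_1)(x_2-r^2\epsilon_2)}{\beta^2}\right\rangle. \label{moments}
\eea
The sum rules become statements about acceptance-corrected moments of three Lorentz invariants.

The statistical cost is easily found when the $\tau$ momenta are reconstructed. Hadronic decays then provide unit polarimeter vectors $\vec h_1$, $\vec h_2$ \cite{kuhn}, distributed as $1+\vec P_1\cdot\vec h_1+\vec P_2\cdot\vec h_2+C_{ij}h_1^ih_2^j$. The combination $D_{ij}C_{ij}$ is the mean of $9D_{ij}h_1^ih_2^j$. The mean square of this estimator is $9\,{\rm Tr}\,DD^T$, since terms odd in either vector vanish. For $N$ events without background, the errors are thus at most
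\be
\delta\cT=\frac{3.7}{\sqrt N}\,,\qquad
\delta\,\cU=\frac{3\sqrt{(1+r^2)^2+2}}{2r^2\sqrt N}\,,
\ee
and $1.3/\sqrt N$ for the spin factors in (\ref{projK}) and (\ref{singK}).

For comparison, the inclusive averages in Table 1 of \cite{bensalem} correspond to $\cT\simeq0.12$ and $\Gamma_S/\Gamma_\tau\simeq0.32$. A $10\%$ measurement with these estimators needs about $10^5$ events for $\cT$, and about $2\times10^3$ for the singlet fraction. At SM rates, about $10^3$ reconstructed $B\to K^*\tau^+\tau^-$ events are expected at FCC-ee \cite{kamenik}. Eq.(\ref{three}) and the singlet rate are then the most accessible of our results. Precise tests of (\ref{sr1}) and (\ref{sr2}) require larger samples or enhanced rates; present limits allow an enhancement by three orders of magnitude \cite{balta}.

Three effects lie outside eqs.(\ref{sr1}) and (\ref{sr2}). The first is the muon mass, if muons are used for $\Gamma_\ell$. It can be included exactly, since (\ref{partial}) gives
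\be
\Gamma_\mu=\beta_\mu\Big(1+\frac{r_\mu^2}{2}\Big)\Gamma_V+\beta_\mu^3\Gamma_A+\frac{\beta_\mu r_\mu^2}{\beta r^2}\,\Gamma_S\,,
\ee
and the three rates on the right are measured through (\ref{proof}) and (\ref{singlet}). The second is the contribution of an on-shell $\tau$ to the neutrino modes of the charged $B$ \cite{ks}, which must be subtracted from $\Gamma_\nu$.

The third effect consists of the QED corrections, which we have not computed in full. They include collinear logarithms in $\Gamma_\ell$ and the Coulomb factor $1+\pi\alpha/(2\beta)$ in $\Gamma_\tau$, a $2\%$ correction at $q^2=18$ GeV$^2$ which grows toward threshold. They also reintroduce $V^\mu$ in $\cU$, as the $\tau$ vertex correction illustrates. It multiplies $\vec V_\perp$ and $\vec V\cdot\vec n$ in (\ref{state}) by the Sachs form factors $G_M$ and $G_E$, and adds $\beta(|G_M|^2-|G_E|^2)\Gamma_V$ to $\cU\,\Gamma_\tau$. One has $G_E-G_M=\beta^2F_P/r^2$, where the one-loop Pauli form factor obeys ${\rm Re}\,F_P=-\frac{\alpha r^2}{4\pi\beta}\ln\frac{1+\beta}{1-\beta}$ \cite{blp}. This term shifts the extracted $\Gamma_A$ by
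\be
\delta\Gamma_A=\frac{\alpha}{2\pi\beta}\,\ln\frac{1+\beta}{1-\beta}\;\Gamma_V\,,
\ee
which is at most about $3\times10^{-3}\,\Gamma_V$ for $q^2\leq M_B^2$. It is not enhanced at threshold, but it matters on the $\psi(2S)$ peak, where $\Gamma_V\gg\Gamma_A$.

\section{Dependence on the compactification radius}\label{sec:acd}

In the ACD model the radius $R$ enters the sum rules only through $\kappa$. Neglecting the tiny Kaluza-Klein box contributions, Refs.\cite{bsw,bpsw} give $X=X_0+\Delta C$ and $Y=Y_0+\Delta C$, with $\Delta C=\sum_{n\geq1}C_n$ and
\be
C_n=\frac{x_t}{8(x_t-1)^2}\left[x_t^2-8x_t+7+(3+3x_t+7x_n-x_tx_n)\ln\frac{x_t+x_n}{1+x_n}\right].
\ee
Here $x_t=m_t^2/M_W^2$ and $x_n=n^2/(M_WR)^2$. An elementary integration shows that
\be
C_n=\frac{x_t}{8}\int_0^1dy\,\frac{4+(x_t-7)y}{1+x_n+(x_t-1)y}\,.
\ee
The integrand is positive for $x_t>3$, which includes the physical value. Thus $\Delta C$ increases strictly with $R$. So does $\kappa$, because $X_0>Y_0>0$, and a value of $\kappa$ determines at most one radius. Replacing the denominator by $x_n$ and summing over $n$ gives
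\be
0<\Delta C<\frac{\pi^2}{96}\,x_t(1+x_t)\,(M_WR)^2\,. \label{bound}
\ee

The one-loop functions tabulated in \cite{bpsw} for $m_t=167$ GeV lead to the values in Table \ref{tab}. They apply to every final state and every $q^2$ bin. At $1/R=200$ GeV, the lowest scale considered in \cite{cdfp}, $\kappa$ exceeds its SM value by $19\%$.

\begin{table}[ht]
\caption{The constant $\kappa$ in SM and in the ACD model, with $X$ and $Y$ from \cite{bpsw}.}\label{tab}
\begin{tabular}{c|ccccc}
\hline\hline
$1/R$ (GeV) & 200 & 250 & 300 & 400 & SM\\ \hline
$X$ & 1.826 & 1.731 & 1.674 & 1.613 & 1.526\\
$Y$ & 1.281 & 1.185 & 1.128 & 1.067 & 0.980\\
$\kappa$ & 0.492 & 0.469 & 0.454 & 0.438 & 0.412\\
\hline\hline
\end{tabular}
\end{table}

Direct searches have since raised the limit on $1/R$ in the minimal model to about $1.4$ TeV, depending on the cutoff \cite{lhc}. At that scale eq.(\ref{bound}) gives $\Delta C<0.008$, and $\kappa$ is within $0.6\%$ of its SM value. A departure from (\ref{sr2}) larger than the radiative corrections would therefore exclude the minimal ACD model together with SM.

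\section{Conclusions}\label{sec:concl}

The cancellation of hadronic uncertainties in $\tau$ spin observables does not require the Large Energy limit or the neglect of charm loops. Two spin correlations separate the vector and axial lepton currents for any hadronic final state. They lead to the sum rules (\ref{sr1}) and (\ref{sr2}), which are exact in QCD over the whole kinematical range. The first tests lepton universality with no parameter. The second measures $|c_{10}/c_L|$ with no form factor and no model of the charm loop. They exhaust the linear relations of this kind built from the spins and the $\tau$ direction.

For the exclusive modes we have also obtained the exact relation (\ref{exactK}) for the single-spin asymmetries, and the relations (\ref{fL}) and (\ref{three}) for the $K^*$ helicities. The main theoretical work left is the complete calculation of the QED corrections. Experimentally, the spin sum rules need samples larger than those foreseen at SM rates, while eq.(\ref{three}) involves no $\tau$ spin analysis and can be tested earlier.

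\end{document}
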